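\documentclass[twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\newcommand{\wc}{\omega_{\rm cut}}
\newcommand{\ws}{\omega_{\rm seed}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\erfc}{\operatorname{erfc}}

\begin{document}

\title{Saturation of the observable jet modification by trigger bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jets in heavy-ion collisions are identified with cuts which favour showers that the medium has changed little. Simulations have long indicated that this trigger bias hides much of the medium-induced production of soft particles. In this paper, we derive exact statements about the effect. For the medium-induced cascade with simplified kernels, we obtain the complete final state of quark and gluon jets drawn from a steeply falling spectrum. The jet suppression and the longitudinal momentum distribution follow explicitly, at finite jet energy and for any constituent cut and seed threshold. For a spectrum of exponential slope $s$, the soft yield of triggered jets saturates as the medium becomes thicker, and below the cut its unbiased shape $\omega^{-3/2}$ is multiplied by exactly $e^{-s\omega}$. For general kernels, spectra and collision geometries, we prove an upper bound on the soft activity in triggered jets which contains no medium parameter and whose constant is optimal.
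\end{abstract}

\maketitle

\section{Introduction}

A hard parton which crosses a quark-gluon plasma radiates \cite{BDMPS,Zakharov}, and the radiation should show up as an excess of soft particles in its jet. A measurement, however, sees only the jets which pass a trigger. Renk \cite{Renk} studied the consequences for 200 AGeV Au-Au collisions in a Monte Carlo (MC) shower, with a 7.5 GeV seed, a 2 GeV constituent cut and a cone of radius 0.4. The trigger removed the soft enhancement of the momentum distribution $dN/d\xi$, while the hard end of the distribution followed the single hadron suppression. He suggested that the bias is generic and later classified its different forms \cite{RenkBias}.

That a falling spectrum selects small energy losses goes back to \cite{BDMS}. Its effect on jet fragmentation has been studied in parametrizations \cite{Spousta}, in the hybrid model \cite{Hybrid} and, closest to the present work, in a perturbative MC supplemented by analytic estimates \cite{Caucal}. Exact results exist for the medium-induced gluon cascade with a simplified kernel: the spectrum \cite{BIM} and all multi-gluon densities \cite{EI1,EI2} are known for a fixed initial energy and no trigger. Jet selection leads to a non-linear equation, which has been treated analytically in limiting cases \cite{MT}. To our knowledge, none of these works gives an exact triggered distribution, or a limit on how much of the soft enhancement can survive a trigger.

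In this paper, we provide both. We first solve the cascade for quark and gluon jets together with the average over the production spectrum. We then impose the seed and constituent cuts and find the jet suppression and $dN/d\xi$, Eqs.~(\ref{E-RAA})--(\ref{E-Above}), with the finite-energy bounds (\ref{E-Rbound}) and (\ref{E-lbound}). Finally, we drop the simplifications of the kernel and the spectrum and prove the bound (\ref{E-Ceiling}). All results are analytic.

\section{Modelling jets in a medium-induced cascade}

We use the standard description of multiple branching as a collinear Markov process \cite{BDIM}. For short formation times, the path of a jet through an expanding medium enters only through the thickness \cite{Adhya,CIS}
\begin{equation}
t=\frac{\alpha_sN_c}{\pi}\int d\zeta\,\sqrt{\hat q(\zeta)},
\end{equation}
where $\hat q$ is the transport coefficient. The square $t^2$ is the typical radiated energy. A parton of flavour $a$ and energy $\omega$ branches with probability
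\begin{equation}
\label{E-Rate}
dP=K_a(x)\,dx\,dt/\sqrt{\omega}.
\end{equation}
Here $x$ is the energy fraction of the quark in $q\to qg$ ($0<x<1$) or of the harder gluon in $g\to gg$ ($1/2<x<1$). The infinite rate of soft emissions is defined by requiring $1-x>\delta$ and letting $\delta\to0$. Partons below an arbitrarily small energy $\omega_0$ are not recorded. At finite $\delta$, the recorded partons thus form a jump process with bounded rates. After the medium, each parton may fragment independently as in vacuum.

In this section and the next, we neglect $g\to q\bar q$ and take
\begin{equation}
\label{E-Kernels}
K_g=\frac{1}{[x(1-x)]^{3/2}},\qquad K_q=\frac{c}{x^{1/2}(1-x)^{3/2}},
\end{equation}
with $c=C_F/C_A=4/9$. The gluon kernel is that of \cite{BIM}. Both have the endpoint powers and the soft-gluon residue of the full kernels. The hard partons are produced with the spectra
\begin{equation}
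\label{E-Spectrum}
\sigma_a(E)=E^{-\beta}e^{-sE}.
\end{equation}
We set $(\beta,r)=(3/2,2)$ for gluons and $(\beta,r)=(1/2,2c)$ for quarks, and abbreviate
\begin{equation}
\kappa=\sqrt{\pi s},\qquad y=\kappa t,\qquad b=\frac{\tanh y}{2\kappa}.
\end{equation}
A power law with $n>\beta$ is a positive superposition of these spectra,
\begin{equation}
E^{-n}=\frac{1}{\Gamma(n-\beta)}\int_0^\infty ds\,s^{n-\beta-1}E^{-\beta}e^{-sE},
\end{equation}
so its cross sections follow from ours by one integration. The average over vertices and paths is an integration over $t$.

Let $Z_a(E,t)=\langle\prod_iu(\omega_i)\rangle$ be the generating functional of the partons leaving the medium. The sources $u_g$ and $u_q$ lie between 0 and 1 and equal 1 below $\omega_0$. Conditioning on the first branching and using energy conservation, we find for $f_a=e^{-sE}Z_a$
\begin{align}
\partial_tf_g(E)&=\frac{E^{3/2}}{2}\!\int_0^E\!\!d\omega\,
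\frac{f_g(\omega)f_g(\omega')-f_g(E)}{(\omega\omega')^{3/2}},\nonumber\\
\partial_tf_q(E)&=cE^{1/2}\!\int_0^E\!\!d\omega\,
\frac{f_g(\omega)f_q(\omega')-f_q(E)}{\omega^{3/2}\omega'^{1/2}},
\end{align}
where $\omega'=E-\omega$. These equations close for the spectrum averages
\begin{equation}
\lambda=\int_0^\infty\!\frac{dE}{E^{3/2}}\,v(E),\qquad
\chi=\int_0^\infty\!\frac{dE}{E^{1/2}}\,f_q(E),
\end{equation}
with $v=1-f_g$. Indeed, integration over $E$ gives
\begin{align}
\partial_t\lambda={}&-\frac12\iint d\omega\,d\omega'\,\frac{v(\omega)v(\omega')}{(\omega\omega')^{3/2}}\nonumber\\
&+\frac12\iint d\omega\,d\omega'\,\frac{v(\omega)+v(\omega')-v(\omega+\omega')}{(\omega\omega')^{3/2}},\nonumber\\
\partial_t\chi={}&-c\iint d\omega\,d\omega'\,\frac{v(\omega)f_q(\omega')}{\omega^{3/2}\omega'^{1/2}}\nonumber\\
&+c\iint d\omega\,d\omega'\,\frac{f_q(\omega')-f_q(\omega+\omega')}{\omega^{3/2}\omega'^{1/2}},
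\label{E-Double}
\end{align}
where the regulator restricts only the ratio $z=\omega/(\omega+\omega')$.

The second integral in each equation is independent of the sources. To see this, note that $\phi=f_a-e^{-sE}$ vanishes below $\omega_0$ and decays exponentially. At fixed $z$, its contributions are proportional to
\begin{align*}
&\int\frac{dE}{E^2}\,[\phi(zE)+\phi((1-z)E)-\phi(E)]=0,\\
&\int\frac{dE}{E}\,[\phi((1-z)E)-\phi(E)]=0,
\end{align*}
as rescaling $E$ in each term shows. We may therefore put $f_a=e^{-sE}$ in these integrals. All integrands in Eq.~(\ref{E-Double}) are then products. The bounds $0\le v\le\min[1,s\omega+\theta(\omega-\omega_0)]$ and $0\le f_q\le e^{-s\omega}$ allow us to take $\delta\to0$ uniformly in $t$, by dominated convergence. Using $\int_0^\infty d\omega\,\omega^{-3/2}(1-e^{-s\omega})=2\kappa$, we obtain
\begin{equation}
\partial_t\lambda=2\kappa^2-\tfrac12\lambda^2,\qquad
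\partial_t\chi=c\,(2\pi-\lambda\chi).
\end{equation}

Let $\lambda_0$ and $\chi_0$ be the initial values, given by $Z_a=u_a$, and put $W(t)=(1+b\lambda_0)\cosh y$. Since $\partial_t^2W=\kappa^2W$, the solution is
\begin{align}
\lambda&=2\,\partial_t\ln W=\frac1b-\frac{1}{b\,(1+b\lambda_0)\cosh^2y},\label{E-lambda}\\
\chi&=\frac{\chi_0}{W(t)^{2c}}+2\pi c\int_0^tdt'\left[\frac{W(t')}{W(t)}\right]^{2c}.\label{E-chi}
\end{align}
The last term, which we call $\chi_\dagger$, does not contain $u_q$. It describes events in which the quark has lost all its energy.

To interpret the solution, consider
\begin{equation}
\Pi_\ell=e^{-\ell(\lambda_0-2\kappa)}
=\exp\Big[-\ell\!\int\!\frac{d\omega\,e^{-s\omega}}{\omega^{3/2}}(1-u_g)\Big].
\end{equation}
This generates a Poisson gas of gluons with density $\ell\,\omega^{-3/2}e^{-s\omega}$. We insert
\[
(1+b\lambda_0)^{-\alpha}=\int_0^\infty\frac{d\ell\,\ell^{\alpha-1}}{\Gamma(\alpha)b^{\alpha}}\,e^{-\ell/b-\ell\lambda_0}
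\]
into Eqs.~(\ref{E-lambda}) and (\ref{E-chi}) and use that $\lambda=2\kappa$ for $u_g=1$. The result is
\begin{align}
\int\! dE\,\sigma_g(1-Z_g)&=\int\! d\ell\,\rho_g(\ell)\,(1-\Pi_\ell),\nonumber\\
\int\! dE\,\sigma_qZ_q&=\int\! d\omega\,\sigma_qu_q\int\! d\ell\,\rho_q(\ell)\,\Pi_\ell+\chi_\dagger,
\label{E-Master}
\end{align}
where
\begin{align}
\rho_g&=\Big(\frac{2\kappa}{\sinh y}\Big)^{2}e^{-\ell/\bar\ell},\qquad
\bar\ell=\frac{1-e^{-2y}}{4\kappa},\nonumber\\
\rho_q&=\Big(\frac{2\kappa}{\sinh y}\Big)^{2c}\frac{\ell^{2c-1}}{\Gamma(2c)}\,e^{-\ell/\bar\ell}.
\label{E-rho}
\end{align}
Thus a gluon jet leaves the medium as a Poisson gas whose amplitude $\ell$ has the weight $\rho_g$. A surviving quark leaves with an independent energy, distributed as $\sigma_q$, and is accompanied by a gas with the weight $\rho_q$. At the level of hadrons, $u_a$ is simply the generating functional of the vacuum fragmentation.

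Mathematically, the gluon cascade with the kernel (\ref{E-Kernels}) is the fragmentation of a Brownian excursion at increasing heights \cite{Bertoin}. In that language $\ell$ is a local time, and the Poisson structure is the one familiar from excursion theory \cite{Pitman}.

Since $\int d\ell\,\ell\rho_g=e^{-2y}$ and $\int d\ell\,\rho_q=e^{-2cy}$, the inclusive spectrum of the produced flavour is suppressed at every energy by
\begin{equation}
\label{E-Rparton}
R_{AA}^{\rm parton}=e^{-ry},
\end{equation}
in agreement with \cite{BDMS}. Differentiating Eqs.~(\ref{E-lambda}) and (\ref{E-chi}) with respect to $u_g(\omega)$ at $u=1$ gives $\omega^{-3/2}e^{-s\omega}$ times $e^{-2y}$ and $c\,(e^{-2cy}-e^{-2y})/[2(1-c)s]$, respectively. Inverting the Laplace transform in $s$, we find the untriggered gluon spectra at fixed $E$,
\begin{align}
\frac{dN}{d\omega}\Big|_g&=\frac{t\,E^{3/2}}{[\omega(E-\omega)]^{3/2}}\,e^{-w^2},\qquad w=t\sqrt{\frac{\pi}{E-\omega}},\nonumber\\
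\frac{dN}{d\omega}\Big|_q&=\frac{c\,E^{1/2}}{2(1-c)\,\omega^{3/2}}\,[\erf(w)-\erf(cw)].
\label{E-Unbiased}
\end{align}
The first is the solution of \cite{BIM}. As a further check, $\int d\ell\,\ell^2\rho_g=(e^{-2y}-e^{-4y})/2\kappa$ reproduces the pair density of \cite{EI1}. For $E\to\infty$, both spectra in Eq.~(\ref{E-Unbiased}) become $\frac12rt\,\omega^{-3/2}$, which grows linearly with the thickness.

\section{Jet identification and the observable modification}

We begin with a statement for an arbitrary trigger acting on the final partons or hadrons. It applies to gluon jets and to quark jets with a surviving quark. At fixed $\ell$, the final state does not depend on $t$. After normalization, the medium therefore enters only through the factor
\begin{equation}
e^{-\ell/\bar\ell}=e^{-4\kappa\ell}e^{-\varepsilon\ell},\qquad
\varepsilon=\frac{4\kappa}{e^{2y}-1}.
\end{equation}
The triggered sample at $\varepsilon=0$ is normalizable and has a finite mean amplitude $\ell_\infty$, because trigger probabilities do not exceed 1. The sample at finite $t$ is obtained from it by reweighting with $e^{-\varepsilon\ell}\le1$, whose mean is at least $1-\varepsilon\ell_\infty$. It follows that \emph{the probability of any class of triggered jets differs from its value in an infinitely thick medium by at most $\varepsilon\ell_\infty$}. For quarks with $R_{AA}^{\rm parton}=0.25$, the factor $e^{-2y}$ controlling this approach is already 0.04.

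We now specialize to cuts of the type used in \cite{Renk}, applied to partons. The reconstructed energy $X$ is the sum of all energies above $\wc$, and one parton must exceed $\ws\ge\wc$. In a collinear model, a cone can be represented only approximately, as a further lower cut on the energy. We consider jets with $X=p>\ws$. For quark jets we first require the quark to be above $\wc$, and return to the other events below.

Define $\nu=2/\sqrt{\wc}$, $\eta=s\wc$ and
\begin{align}
m&=\frac{1}{2\kappa}\int_0^{\wc}\!\!d\omega\,\frac{1-e^{-s\omega}}{\omega^{3/2}}
=\erf\sqrt\eta-\frac{1-e^{-\eta}}{\sqrt{\pi\eta}},\nonumber\\
B&=\frac{b}{1+2\kappa mb}=\frac{\tanh y}{2\kappa\,(1+m\tanh y)},
\end{align}
so that $0<m<1$. The dependence on the jet energy is contained in the finite sum
\begin{equation}
\label{E-h}
h(\ell,p)=e^{-\nu\ell}\sum_{k\ge0}\frac{\ell^k}{k!}\int_{\wc}^\infty\prod_{i=1}^k\frac{d\omega_i}{\omega_i^{3/2}}\;H,
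\end{equation}
where $H=\sqrt{p/\omega_*}\;\Theta$ and $\omega_*=p-\sum_i\omega_i$. The indicator $\Theta$ requires $\omega_*\ge\wc$ and a seed among $\omega_*,\omega_1,\dots,\omega_k$. In other words, $h$ is the mean of $H$ in a reference Poisson gas of density $\ell\omega^{-3/2}\theta(\omega-\wc)$.

Above the cut, the gas of Eq.~(\ref{E-Master}) has the weight $\exp[-s\sum_i\omega_i+2\kappa\ell(1-m)]$ relative to the reference gas. In a quark jet, $\omega_*$ is the quark energy and carries the weight $\omega_*^{-1/2}e^{-s\omega_*}$. In a gluon jet, we insert $1=\sum\omega/p$, summed over the counted gluons, and call the selected energy $\omega_*$. Selecting a particle in a Poisson gas leaves the others Poisson distributed (the Mecke formula \cite{LP}), so $\omega_*$ carries the same weight times $\ell/p$. In both cases the joint cross section in $p$ and $\ell$ is
\begin{equation}
\label{E-Joint}
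\frac{d\sigma}{dp\,d\ell}=\sigma_a(p)\Big(\frac{2\kappa}{\sinh y}\Big)^{r}\frac{\ell^{r-1}e^{-\ell/B}}{\Gamma(r)}\,h(\ell,p).
\end{equation}
Let $\langle\cdot\rangle_B$ denote the average over the normalized density proportional to $\ell^{r-1}e^{-\ell/B}$. Integration over $\ell$ gives
\begin{equation}
\label{E-RAA}
R_{AA}^{\rm jet}(p)=\frac{\langle h(\ell,p)\rangle_B}{(\cosh y+m\sinh y)^{r}}.
\end{equation}

At fixed $\ell$, the gluons below the cut are independent of the trigger. Their spectrum per jet is therefore exactly
\begin{equation}
\label{E-Below}
\frac{dN}{d\omega}=\ell_T\,\frac{e^{-s\omega}}{\omega^{3/2}},\qquad
\ell_T=\frac{\langle\ell\,h(\ell,p)\rangle_B}{\langle h(\ell,p)\rangle_B}.
\end{equation}
If we select a gluon with $\wc\le\omega<p$, the remaining partons must supply the energy $p-\omega$. Equation (\ref{E-Joint}) then gives
\begin{equation}
\label{E-Above}
\frac{dN}{d\omega}=\frac{F(\omega)}{\omega^{3/2}(1-\omega/p)^{\beta}},\quad
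F=\frac{\langle\ell\,h(\ell,p-\omega)\rangle_B}{\langle h(\ell,p)\rangle_B}.
\end{equation}
For $\omega\ge\ws$, the seed condition is dropped from $h(\ell,p-\omega)$. By the same argument, the quark itself has the spectrum $F(\omega)\sqrt{p/\omega}\,(p-\omega)^{-3/2}$. With $\xi=\ln(p/\omega)$, these expressions determine $dN/d\xi=\omega\,dN/d\omega$.

In addition there is a contribution at $\xi=0$, from the term $k=0$ of Eq.~(\ref{E-h}). Relative to the vacuum cross section, these single-parton jets have the yield
\begin{equation}
(\cosh y+m'\sinh y)^{-r},\quad m'=\erf\sqrt\eta+\frac{e^{-\eta}}{\sqrt{\pi\eta}}.
\end{equation}
As $m'\to1$ exponentially in $\eta$, this approaches Eq.~(\ref{E-Rparton}). It is the counterpart of the endpoint behaviour seen in \cite{Renk}.

To bound these quantities, we show that \emph{$h$ decreases with $\ell$}. By Eq.~(\ref{E-h}), $\partial_\ell h$ is the mean in the reference gas of
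\[
\int_{\wc}^\infty\frac{d\omega}{\omega^{3/2}}\,H^{+\omega}-\nu H,
\]
where $H^{+\omega}$ is $H$ after adding a gluon of energy $\omega$, which replaces $\omega_*$ by $\omega_*-\omega$. If $H=0$, then either $\omega_*<\wc$ or there is no seed. Dividing $\omega_*$ in two changes neither fact, so $H^{+\omega}=0$. If $H>0$, we drop the seed condition from $H^{+\omega}$. The integral vanishes unless $z=\wc/\omega_*<1/2$, and in that case it is at most
\begin{equation}
\int_{\wc}^{\omega_*-\wc}\!\!\frac{\sqrt p\;d\omega}{\omega^{3/2}(\omega_*-\omega)^{1/2}}
=\nu H\,\frac{1-2z}{\sqrt{1-z}}\le\nu H.
\end{equation}
This proves the claim, and hence $h\le h(0,p)=1$.

For a lower bound, note that $H\ge1$ whenever $\sum_i\omega_i\le p-\ws$. Removing the lower cut from the reference gas can only increase this sum. The sum then has the Laplace transform $e^{-2\ell\sqrt{\pi s}}$, so it is smaller than $x$ with probability $\erfc(\ell\sqrt{\pi/x})\ge1-2\ell/\sqrt x$. Therefore
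\begin{equation}
1-\frac{2\ell}{\sqrt{p-\ws}}\le h(\ell,p)\le1.
\end{equation}
We have $\langle\ell\rangle_B=rB$ and $\langle\ell^2\rangle_B=r(r+1)B^2$, and reweighting with a decreasing function lowers the mean of $\ell$. For every thickness and every $p>\ws$, we conclude that
\begin{gather}
1-\frac{2rB}{\sqrt{p-\ws}}\le(\cosh y+m\sinh y)^rR_{AA}^{\rm jet}\le1,\label{E-Rbound}\\
1-\frac{2(r+1)B}{\sqrt{p-\ws}}\le\frac{\ell_T}{rB}\le1.\label{E-lbound}
\end{gather}

It remains to treat quark jets whose quark is not counted. For $u_q=\theta(\wc-\omega)$, Eq.~(\ref{E-chi}) is a positive superposition of the functions
\[
\Lambda(\lambda_0)=\Big(\frac{1+b'\lambda_0}{1+b\lambda_0}\Big)^{2c},\qquad0\le b'<b.
\]
Each is the Laplace transform of a probability distribution in $\ell$, since it has the L\'evy--Khintchine form
\[
-\ln\Lambda=2c\int_0^\infty\frac{d\ell}{\ell}(1-e^{-\ell\lambda_0})(e^{-\ell/b}-e^{-\ell/b'}).
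\]
The gluons thus form a Poisson gas again, and Eq.~(\ref{E-Below}) keeps its shape. As for a gluon jet, the trigger reweights the distribution by $\sigma_g(p)\,\ell e^{-2\kappa m\ell}h$. These events are hence a fraction $O(1/p)$ of the quark jets at large $p$. Since $h$ decreases, their mean amplitude is at most
\[
-\frac{\Lambda''(2\kappa m)}{\Lambda'(2\kappa m)}=(1+2c)B+(1-2c)B'\le2B,
\]
where $B'=b'/(1+2\kappa mb')\le B$ and we used $2c<1$.

Consequently, for any mixture of quark and gluon jets with slope $s$, any jet energy and any distribution of path lengths, the gluons below the cut obey
\begin{equation}
\label{E-Saturation}
\frac{dN}{d\omega}\le\frac{1}{(1+m)\sqrt{\pi s}}\,\frac{e^{-s\omega}}{\omega^{3/2}}.
\end{equation}
For gluon jets, equality is approached as $p\to\infty$ and then $t\to\infty$. For quark jets, the same limit gives $c$ times this value.

The size of the bias follows by comparison with Eq.~(\ref{E-Unbiased}). For $p\to\infty$ at fixed $\omega$, both $\ell_T$ and $F$ tend to $rB$. For either flavour we get
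\begin{equation}
\label{E-Bias}
\frac{(dN/d\omega)_{\rm triggered}}{(dN/d\omega)_{\rm all}}\to
\frac{\tanh y}{y\,(1+m\tanh y)}\,e^{-s\omega\theta(\wc-\omega)}.
\end{equation}
The first factor expresses saturation and falls as $1/y$. The second produces a step at the cut. It quantifies the remark in \cite{Renk} that particle production just below the cut is penalized more than production just above it.

As an illustration, take quark jets with a counted quark, $s=0.3$~GeV$^{-1}$, $R_{AA}^{\rm parton}=0.25$, $\wc=2$~GeV, $\ws=7.5$~GeV and $p=25$~GeV. Then $y\approx1.56$ and $m\approx0.40$. The bounds place $R_{AA}^{\rm jet}$ between about 0.29 and 0.34, and $\ell_T$ between about 0.21 and 0.31~GeV$^{1/2}$. An infinitely thick medium would raise the upper limit on $\ell_T$ only to 0.33~GeV$^{1/2}$. For untriggered 30 GeV quarks, Eq.~(\ref{E-Unbiased}) gives 0.62~GeV$^{1/2}$. The trigger thus leaves at most about half of the softest gluons, and at most 27\% of those just below the cut.

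\section{Trigger bias for general branching rates}

We now allow arbitrary kernels in Eq.~(\ref{E-Rate}) with $\int dx\,(1-x)K_a<\infty$, in particular the full ones of \cite{BDMPS,Zakharov}. We include $g\to q\bar q$ with total rate $I^{\rm conv}_g/\sqrt\omega$ and set $I^{\rm conv}_q=0$. The spectra $\sigma_a$ are arbitrary, with a finite mean energy above $p$. The trigger $T$ requires $X\ge p$ and a seed.

Choose any $\omega_0\le\wc$. Let $X_0$ be the energy carried by partons above $\omega_0$, and let $j_a(\omega)$ be the rate at which the branchings of a parton with $\omega\ge\omega_0$ move energy below $\omega_0$. Define
\begin{multline}
\label{E-gamma}
\gamma=\sup_{a,\,E\ge p}\frac{1}{\sqrt E}\bigg\{I^{\rm conv}_a\\
+\int dx\,K_a(x)\Big[1-\frac{\sigma_a(E/x)}{\sqrt x\,\sigma_a(E)}\Big]_+\bigg\},
\end{multline}
where $[\cdot]_+$ is the positive part and $a$ runs over the produced flavours. This number depends only on the kernels and the production spectra. If it is finite, then \emph{for every distribution of medium thicknesses}
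\begin{equation}
\label{E-Ceiling}
\Big\langle\sum_{\omega_i\ge\omega_0}j_{a_i}(\omega_i)\Big\rangle_T\le\gamma\,\big(\langle X_0\rangle_T-p+2\omega_0\big).
\end{equation}
Here $\langle\cdot\rangle_T$ is the average over triggered jets, and the sum runs over the partons leaving the medium.

To prove this, assign to a final state the weight $G=X_0-p+2\omega_0$ if it passes the trigger and $G=0$ otherwise. Let $\bar G_a(E,t)$ be the mean of $G$ for a given initial parton, and let $\Sigma(t)=\sum_a\int dE\,\sigma_a\bar G_a$. At finite $\delta$, we can compute $d\Sigma/dt$ either from the last branching or from the first.

Consider the last branching. It moves an energy $\Delta<2\omega_0$ below $\omega_0$, and it cannot make a rejected state pass the trigger. If the state passes before and after the branching, $G$ drops by $\Delta$. If it passes only before, $G$ drops by at least $2\omega_0>\Delta$. With $\sigma_T$ the triggered cross section, this gives
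\begin{equation}
\label{E-Last}
-\frac{d\Sigma}{dt}\ge\sigma_T\Big\langle\sum_ij_{a_i}(\omega_i)\Big\rangle_T.
\end{equation}

Now consider the first branching. Deleting partons never increases $G$. We delete all descendants of the daughter with fraction $1-x$, and those of both daughters in $g\to q\bar q$. Then
\begin{multline}
\sqrt E\,\partial_t\bar G_a(E)\ge-I^{\rm conv}_a\,\bar G_a(E)\\
+\int dx\,K_a(x)\,[\bar G_a(xE)-\bar G_a(E)].
\end{multline}
We multiply by $\sigma_a(E)/\sqrt E$, integrate over $E$, and substitute $E\to E/x$ in the term with $\bar G_a(xE)$. Since $\bar G_a\ge0$ vanishes for $E<p$, the result is
\begin{equation}
\label{E-First}
-\frac{d\Sigma}{dt}\le\gamma\Sigma=\gamma\,\sigma_T\big(\langle X_0\rangle_T-p+2\omega_0\big).
\end{equation}
We combine Eqs.~(\ref{E-Last}) and (\ref{E-First}), average over $t$ and divide by the averaged $\sigma_T$. As $\gamma$ does not depend on $\delta$, Fatou's lemma gives Eq.~(\ref{E-Ceiling}) for $\delta\to0$.

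The flux bound implies a bound on the multiplicity. For the full and for the simplified kernels, every parton emits daughters of fraction $z$ with a density of at least $Az^{-3/2}$ for some constant $A>0$. Hence $j_a\ge\sqrt\omega\int_0^{\omega_0/\omega}dz\,Az^{-1/2}=2A\sqrt{\omega_0}$. If the spectra fall no faster than $E^{-n}$, then $\gamma\le I_n/\sqrt p$ with
\[
I_n=\max_a\Big[I_a^{\rm conv}+\int dx\,K_a(x)(1-x^{n-1/2})\Big].
\]
The number of partons above $\omega_0$ therefore obeys
\begin{equation}
\label{E-Mult}
\langle N\rangle_T\le\frac{I_n}{2A\sqrt{p\,\omega_0}}\,\big(\langle X_0\rangle_T-p+2\omega_0\big).
\end{equation}

The medium enters the right-hand side only through the measured mean energy of the same jets. For large $n$, one has $I_n\sim\sqrt n$. If the measured spectrum is about as steep as the produced one, then $\langle X_0\rangle_T-p\sim p/n$. For $\omega_0\ll p/n$, the bound is then of order $\sqrt{p/(n\omega_0)}$. In contrast, an untriggered jet of energy $p$ reaches multiplicities of order $\sqrt{p/\omega_0}$ at $t^2\sim p$, as Eq.~(\ref{E-Unbiased}) shows.

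The constant in Eq.~(\ref{E-Ceiling}) cannot be lowered. Take the quark jets of the previous section, with $\omega_0=\wc$. The substitution $\omega=E(1/x-1)$ in Eq.~(\ref{E-gamma}) gives $\gamma=2c\kappa$. For $p\to\infty$, Eq.~(\ref{E-Rbound}) implies $\langle X_0\rangle_T-p\to1/s$, so the right-hand side tends to $(2\pi c/\kappa)(1+2s\omega_0)$. On the left, $j_g=2[\omega\omega_0/(\omega-\omega_0)]^{1/2}$, and Eq.~(\ref{E-Above}) gives in the limit at least
\[
2cB\int_{\omega_0}^\infty\frac{d\omega}{\omega^{3/2}}\,j_g(\omega)=4\pi cB
\;\xrightarrow{\,t\to\infty\,}\;\frac{2\pi c}{\kappa(1+m)}.
\]
The ratio of the two sides tends to 1 as $s\omega_0\to0$.

The proof also accommodates a vacuum shower which precedes the cascade, as in \cite{Caucal}. The initial state is then a set of partons with a joint cross section, and we apply the first-branching step to each of them. In Eq.~(\ref{E-Ceiling}), $\gamma$ is replaced by a sum over these partons, taken inside the average on the right. Each term is the expression under the supremum in Eq.~(\ref{E-gamma}), with only that parton's energy rescaled in the joint cross section.

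\section{Discussion}

We have calculated how jet identification changes the momentum distribution produced by a medium-induced cascade. In the solvable model, the soft enhancement is reduced by the factor (\ref{E-Bias}) at high energy, and below the cut it never exceeds the limit (\ref{E-Saturation}). At fixed spectral slope, a thicker medium continues to suppress the number of jets, but the jets which are found approach a fixed ensemble. A small measured enhancement is therefore compatible with strong quenching. The bound (\ref{E-Ceiling}) establishes the genericity suggested in \cite{Renk} for all cascades of the form (\ref{E-Rate}). It is optimal asymptotically, but can be loose for RHIC cuts.

The results are exact within these cascades, which differ from the virtuality-ordered shower of \cite{Renk}. Our numerical illustration is not a prediction for that calculation or for data. Transverse broadening and the response of the medium are not included, and the explicit solution omits vacuum branchings before the cascade. Equation (\ref{E-Master}) and the approach to the thick-medium limit hold for hadrons with any independent vacuum fragmentation. The explicit spectra and bounds refer to partons, and fragmentation will smooth the step at the cut. Equations (\ref{E-RAA})--(\ref{E-Above}) also offer an exact test for MC generators, since they include the cascade, the falling spectrum and the cuts together.

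\begin{thebibliography}{99}
\bibitem{BDMPS} R.~Baier, Yu.~L.~Dokshitzer, A.~H.~Mueller, S.~Peign\'e and D.~Schiff, Nucl. Phys. B {\bf 483}, 291 (1997).
\bibitem{Zakharov} B.~G.~Zakharov, JETP Lett. {\bf 63}, 952 (1996).
\bibitem{Renk} T.~Renk, arXiv:0808.1803.
\bibitem{RenkBias} T.~Renk, arXiv:1212.0646.
\bibitem{BDMS} R.~Baier, Yu.~L.~Dokshitzer, A.~H.~Mueller and D.~Schiff, JHEP {\bf 09}, 033 (2001).
\bibitem{Spousta} M.~Spousta and B.~Cole, Eur. Phys. J. C {\bf 76}, 50 (2016).
\bibitem{Hybrid} J.~Casalderrey-Solana, Z.~Hulcher, G.~Milhano, D.~Pablos and K.~Rajagopal, Phys. Rev. C {\bf 99}, 051901 (2019).
\bibitem{Caucal} P.~Caucal, E.~Iancu, A.~H.~Mueller and G.~Soyez, arXiv:2005.05852.
\bibitem{BIM} J.-P.~Blaizot, E.~Iancu and Y.~Mehtar-Tani, Phys. Rev. Lett. {\bf 111}, 052001 (2013).
\bibitem{EI1} M.~A.~Escobedo and E.~Iancu, arXiv:1601.03629.
\bibitem{EI2} M.~A.~Escobedo and E.~Iancu, arXiv:1609.06104.
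\bibitem{MT} Y.~Mehtar-Tani, arXiv:2411.11992.
\bibitem{BDIM} J.-P.~Blaizot, F.~Dominguez, E.~Iancu and Y.~Mehtar-Tani, arXiv:1311.5823.
\bibitem{Adhya} S.~P.~Adhya, C.~A.~Salgado, M.~Spousta and K.~Tywoniuk, arXiv:1911.12193.
\bibitem{CIS} P.~Caucal, E.~Iancu and G.~Soyez, arXiv:2012.01457.
\bibitem{Bertoin} J.~Bertoin, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 38}, 319 (2002).
\bibitem{Pitman} J.~Pitman, {\it Combinatorial Stochastic Processes} (Springer, 2006).
\bibitem{LP} G.~Last and M.~Penrose, {\it Lectures on the Poisson Process} (Cambridge University Press, 2017).
\end{thebibliography}

\end{document}
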